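\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ques}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem{nota}[subsection]{Notations}

\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\ovl{\overline}
\def\ra{\rightarrow}
\def\Ra{\Rightarrow}
\def\B{{\mathbb B}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Fr{{\rm Fr}}
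\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}
\def\SU{{\rm SU}}
\def\ord{{\rm ord}}
\def\pr{{\rm pr}}

\title{Unramified covers of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the \'etale covers of any hyperbolic Drinfeld--Stuhler curve in
characteristic $p\ge 5$ dominate all curves over $\ovl{\F}_p$. Over $\ovl{\Q}$
we prove the corresponding statement for infinitely many commensurability
classes of Shimura curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All curves are smooth, projective and connected. We say that $C$
{\em lies over} $C'$, and write $C\Ra C'$, if some connected finite \'etale
cover of $C$ maps onto $C'$. This relation is transitive. A curve over
$\ovl{\Q}$ or $\ovl{\F}_p$ is {\em universal} if it lies over every curve
defined over the same field.

\begin{thm}[Bogomolov--Tschinkel {\cite[Theorem 1.7]{BT}}]
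\label{thm:bt}
For $p\ge 5$, hyperelliptic curves of genus $\ge 2$ over $\ovl{\F}_p$ are
universal.
\end{thm}

\begin{thm}[Buonerba \cite{Bu}]
\label{thm:bu}
A curve of genus $\ge 2$ over $\ovl{\Q}$ which is a Galois cover of $\P^1$ is
universal.
\end{thm}

The second theorem settles the existence problem raised in \cite{BT}. The
remaining problem of that paper is the following.

\begin{ques}
\label{q:main}
Are all curves of genus $\ge 2$ over $\ovl{\Q}$ and over $\ovl{\F}_p$
universal?
\end{ques}

This is Question 1.5 of \cite{BT} over $\ovl{\Q}$, and Conjecture 2.6 over
$\ovl{\F}_p$. Both theorems above start from a pencil with multiple fibers,
which is supplied by automorphisms of the curve. Poonen's results \cite{Po} on
Galois covers of curves of low genus start from automorphisms as well. In this
note we obtain such pencils from a modular interpretation.

Let $X$ be a curve over $\F_q$, with a closed point $\infty$, and let $D$ be a
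quaternion division algebra over $\F_q(X)$ which is split at $\infty$. The
associated Shimura curves are the moduli spaces of $\cD$-elliptic sheaves of
Laumon, Rapoport and Stuhler \cite{LRS}. They are fibered over an open subset
of $X$. By a {\em Drinfeld--Stuhler curve} we mean a connected component of a
geometric fiber, closed or generic, at any nontrivial level (see
Section~\ref{sect:p}).

\begin{thm}
\label{thm:main}
Let $q$ be odd. Every Drinfeld--Stuhler curve of genus $\ge 2$ lies over the
curve
$$
R_q\,:\quad y^2=x^q-x .
$$
\end{thm}

There is no condition on $X$, $\infty$, $D$, the level or the fiber, and the
target depends only on $q$. The curve $R_q$ is hyperelliptic of genus
$(q-1)/2$, so Theorem~\ref{thm:bt} gives

\begin{coro}
\label{coro:main}
Let $p\ge 5$. A Drinfeld--Stuhler curve of genus $\ge 2$ lies over every curve
defined over $\ovl{\F}_p$. In particular, the conjecture of Bogomolov and
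Tschinkel holds for all Drinfeld--Stuhler curves over $\ovl{\F}_p$.
\end{coro}

Thus every abelian variety over $\ovl{\F}_p$ is an isogeny factor of the
Jacobian of an \'etale cover of any one of these curves.

In Section~\ref{sect:zero} we treat number fields, by a different and more
special argument.

\begin{thm}
\label{thm:zero}
Let $K$ be a cyclotomic field of degree $2$, $4$ or $6$, and $F$ its maximal
real subfield. Let $C$ be the quotient of the upper half-plane by a
torsion-free cocompact arithmetic group whose quaternion algebra has center
$F$ and is split by $K$. Then $C$ is universal over $\ovl{\Q}$.
\end{thm}

\begin{exam}
The theorem applies to Shimura curves over $\Q$ whose discriminant has no
prime factor $\equiv 1\bmod 3$, or has no prime factor $\equiv 1\bmod 4$.
These fall into infinitely many commensurability classes. By \cite{LMR}, only
finitely many arithmetic classes contain a Galois cover of $\P^1$.
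\end{exam}

\begin{rem}
We do not settle Question~\ref{q:main}: the proofs use the modular
interpretation and say nothing about a general curve. For $q=3$ the target in
Theorem~\ref{thm:main} is only an elliptic curve, and even $q$ is not treated.
We do not know how to remove the hypothesis on the quaternion algebra in
Theorem~\ref{thm:zero}.
\end{rem}

\section{Main construction}
\label{sect:main}

\begin{nota}
\label{nota:lang}
In this section and the next, $q$ is odd, $k\supset\F_q$ is an algebraically
closed field and $Z$ is a curve over $k$. We write $\Fr$ for the absolute
$q$-Frobenius of $Z$. If $V_0$ is a vector space over $\F_q$ and $w$ is a
section of $V_0\otimes\cO_Z$, then $w^{(q)}$ is obtained by raising the
coordinates of $w$ to the $q$-th power. For a subbundle $W$, these vectors
span the subbundle $W^{(q)}=\Fr^*W$ of $V_0\otimes\cO_Z$.

We use Lang's theorem in the following form \cite[Proposition 4.1.1]{Ka}. A
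vector bundle $V$ with an isomorphism $\Fr^*V\simeq V$ becomes, on a finite
\'etale cover, a bundle $V_0\otimes\cO$ with its standard isomorphism.
Compatible bilinear forms descend to $V_0$.
\end{nota}

The multiple fibers come from the following lemma.

\begin{lemm}
\label{lemm:lagr}
Let $V_0$ be a symplectic space over $\F_q$ and $W\subset V_0\otimes\cO_Z$ a
nonconstant Lagrangian subbundle. Assume that the pairing between $W$ and
$W^{(q)}$ has rank exactly one at every point of $Z$. Then there is a
nonconstant $T\in k(Z)$ such that $T^q-T$ has even order at every point. In
particular, $Z\Ra R_q$.
\end{lemm}

\begin{proof}
Let $\dim V_0=2n$. We first work at the generic point of $Z$. Suppose that
$I\subset V_0$ is isotropic, of dimension $<n$, and meets $W$ trivially. Then
$(W+I)\cap I^{\perp}$ has dimension $n<\dim I^\perp$, so some $\F_q$-rational
vector of $I^\perp$ lies outside $W+I$. By induction, $W$ is transversal to a
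rational Lagrangian. Hence $V_0$ has a symplectic basis $e_i,f_i$, with
$\langle e_i,f_j\rangle=\delta_{ij}$, such that $W$ is spanned by the vectors
$$
m_i=e_i+\sum_j M_{ij}f_j ,
$$
where $M$ is a symmetric matrix over $k(Z)$. The matrix $M$ is nonconstant and
$q$ is odd, so one of the functions $M_{ii}$ or $M_{ii}+2M_{ij}+M_{jj}$ is
nonconstant. After a change of basis by ${\rm GL}_n(\F_q)$ we may assume that
$T:=M_{11}$ is nonconstant. We have
\begin{equation}
\label{eq:T}
\langle m_1,m_1^{(q)}\rangle=T^q-T .
\end{equation}

Let $\rho\,:\,V_0\ra\F_q^{n-1}$ record the coefficients of $e_2,\dots,e_n$.
For an $n$-tuple of vectors $b=(b_1,\dots,b_n)$ put
$$
\xi(b)=\sum_{i=1}^n(-1)^{i+1}
\det\big(\rho(b_1),\dots,\widehat{\rho(b_i)},\dots,\rho(b_n)\big)\,b_i .
$$
This expression is multilinear and alternating in $b$. It lies in the kernel
of $\rho$, and $\xi(b)^{(q)}=\xi(b^{(q)})$. If $b$ is a basis of $W$, then
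$\xi(b)=c\,m_1$ for some $c\in k(Z)^*$.

Now fix any point $z\in Z$. By assumption, $U=W\cap W^{(q)}$ is a subbundle of
corank one in both $W$ and $W^{(q)}$. Near $z$, complete a basis
$u_2,\dots,u_n$ of $U$ to bases
$$
b=(w,u_2,\dots,u_n),\qquad b'=(w',u_2,\dots,u_n)
$$
of $W$ and $W^{(q)}$. Then $\langle w,w'\rangle$ is a unit at $z$. Put
$\Delta=\det(\rho(u_2),\dots,\rho(u_n))$. Modulo $U$ we have
$\xi(b)\equiv\Delta w$ and $\xi(b')\equiv\Delta w'$. Since $U$ is orthogonal
to $W+W^{(q)}$,
$$
\langle\xi(b),\xi(b')\rangle=\Delta^2\langle w,w'\rangle .
$$
Both $b'$ and $b^{(q)}$ are bases of $W^{(q)}$ near $z$. Therefore $\xi(b')$
is a unit multiple of $\xi(b)^{(q)}=c^q m_1^{(q)}$. Comparing with
\eqref{eq:T} we find
$$
\ord_z(T^q-T)=2\,\ord_z(\Delta)-(q+1)\,\ord_z(c),
$$
which is even. So the extension $k(Z)(\sqrt{T^q-T})$ of $k(Z)$ is unramified,
and it contains the function field of $R_q$.
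\end{proof}

\begin{nota}
Let $X$ be a geometrically connected curve over $\F_q$, with canonical sheaf
$\omega_X$. We consider the smooth surface $X\times Z=X\times_{\F_q}Z$, its
projection $\pr$ to $Z$, and the flat endomorphism
$\sigma={\rm id}_X\times\Fr$. We write $\cH^\sigma$ for $\sigma^*\cH$. We fix
a point $o\in X(k)$ and a local parameter $u$ of $X_k$ at $o$, and we put
$Z_o=\{o\}\times Z$.
\end{nota}

\begin{defn}
\label{defn:sht}
A {\em symplectic shtuka with one leg} over $Z$ consists of:
\begin{enumerate}
\item a vector bundle $\cH$ on $X\times Z$ and an isomorphism
$\varphi\,:\,\cH^\sigma\ra\cH$ over the complement of $Z_o$;
\item a nonempty finite set $S$ of closed points of $X$, none of them under
$o$, and a perfect alternating $\omega_X$-valued form $\beta$ on the
restriction of $\cH$ to $(X\setminus S)\times Z$, preserved by $\varphi$.
\end{enumerate}
We require that over the completed local ring at each point of $Z_o$ there is
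a basis $h_1,\dots,h_r$ of $\cH$ such that $\cH':=\varphi(\cH^\sigma)$ has the
basis
\begin{equation}
\label{eq:leg}
u\,h_1,\quad u^{-1}h_2,\quad h_3,\ \dots,\ h_r .
\end{equation}
Then $\ell=\cH/(\cH\cap\cH')$ and $\ell'=\cH'/(\cH\cap\cH')$ are line bundles
on $Z_o\simeq Z$.
\end{defn}

\begin{prop}
\label{prop:sht}
If $Z$ carries a symplectic shtuka with one leg and $\deg\ell\neq 0$, then
$Z\Ra R_q$.
\end{prop}

\begin{proof}
Let $N$ be an effective divisor on $X$ supported on $S$, and put
$\cH_-=\cH(-N)$. We take $N$ so large that $\beta$ is regular on $\cH_-$ and
\begin{equation}
\label{eq:van}
H^0\big(X_k,\cH_{-,z}(o)\big)=0\quad\text{ for all } z\in Z(k).
\end{equation}
The form $\beta$ embeds $\cH_-$ into $\cH_+:=\cH_-^\vee\otimes\omega_X$, and
both bundles equal $\cH$ over $X\setminus S$. The embedding is injective on
each fiber of $\pr$. Hence $\cH_+/\cH_-$ is flat over $Z$, and
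$$
V:=\pr_*(\cH_+/\cH_-)
$$
is a vector bundle. By local duality, the sum of the residues of $\beta$ along
$S$ is a symplectic form on $V$. The divisor $N$ is defined over $\F_q$, and
near $S\times Z$ the map $\varphi$ is an isomorphism preserving $\beta$. It
therefore induces a symplectic isomorphism $\Fr^*V\simeq V$. Replacing $Z$ by
an \'etale cover, we may assume that $V=V_0\otimes\cO_Z$ as in
\ref{nota:lang}.

Put $W=\pr_*\cH_+$. By \eqref{eq:van} and Serre duality there is an exact
sequence of vector bundles
$$
0\ra W\ra V\ra R^1\pr_*\cH_-\ra 0,
$$
whose outer terms have the same rank. By the residue theorem $W$ is isotropic,
so it is Lagrangian. The bundle $\cH'_+=\varphi(\cH_+^\sigma)$ equals $\cH_+$
away from $Z_o$, and equals $\cH'$ near $Z_o$. Flat base change gives
$\pr_*\cH'_+=W^{(q)}$.

Next, the natural maps
\begin{equation}
\label{eq:onto}
W\ra\ell,\qquad W^{(q)}\ra\ell'
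\end{equation}
are surjective. Indeed, both cokernels embed into
$R^1\pr_*(\cH_+\cap\cH'_+)$. This sheaf is a quotient of
$R^1\pr_*\cH_+(-Z_o)$, which vanishes by \eqref{eq:van} and duality.

Let $w$ and $w'$ be local sections of $W$ and $W^{(q)}$. The relative
differential $\beta(w,w')$ has poles only along $S\times Z$ and $Z_o$. Hence
$$
\langle w,w'\rangle=-{\rm Res}_{o}\,\beta(w,w').
$$
We compute this residue in the basis \eqref{eq:leg}. Since $\beta$ is regular
on $\cH'$, we have $\beta(h_i,h_2)\equiv 0\bmod u$ for $i\neq 1$. Since
$\beta$ is perfect on $\cH$, it follows that $\beta(h_1,h_2)$ generates
$\omega_X$. So the residue factors through a perfect pairing of $\ell$ with
$\ell'$. By \eqref{eq:onto}, the pairing of $W$ with $W^{(q)}$ has rank one
everywhere, and
$$
W/(W\cap W^{(q)})\simeq\ell .
$$
If $W$ were constant, $\ell$ would be trivial. Thus Lemma~\ref{lemm:lagr}
applies.
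\end{proof}

\begin{rem}
Encoding a bundle with a Frobenius structure by the polar parts of its
sections is an idea of Drinfeld \cite{Dr}, modeled on Krichever's construction
(see \cite{Mu}). The Lagrangians satisfying the rank condition of
Lemma~\ref{lemm:lagr} form a generalized Deligne--Lusztig variety, birational
to a Coxeter variety of the symplectic group \cite{Lu}.
\end{rem}

\section{The case of characteristic $p$}
\label{sect:p}

Let $F=\F_q(X)$. Let $D$ be a quaternion division algebra over $F$, split at
$\infty$, and $\cD$ a sheaf of maximal orders in $D$. We denote by ${\rm Ram}$
the set of places where $D$ ramifies. Fix a nonempty finite subscheme
$I\subset X\setminus\{\infty\}$, and assume that $o\in X(k)$ does not lie over
${\rm Ram}\cup I\cup\{\infty\}$.

A {\em $\cD$-elliptic sheaf} of characteristic $o$ over a $k$-scheme $Z$ is a
chain
$$
\cdots\subset\cE_i\subset\cE_{i+1}\subset\cdots,\qquad
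\cE_{i+2\deg\infty}=\cE_i(\infty),
$$
of rank $4$ vector bundles on $X\times Z$ with a right action of $\cD$,
together with compatible $\cD$-linear injections
$t\,:\,\cE_i^\sigma\ra\cE_{i+1}$. The quotients $\cE_{i+1}/\cE_i$ are required
to be locally free of rank $2$ over $Z$, and the cokernel of $t$ to be a
vector bundle of rank $2$ on $Z_o$. Away from $\infty$ all the $\cE_i$
coincide, and there we write $\cE$. A {\em level structure} is a $\cD$-linear
isomorphism $\iota\,:\,\cD|_I\boxtimes\cO_Z\ra\cE|_{I\times Z}$ with
$\iota=t\circ\iota^\sigma$.

By \cite[Theorems 4.1, 5.1 and 6.1]{LRS}, these objects have a fine moduli
scheme over $k$, and its connected components are smooth projective curves.
From now on $Z$ is such a component, of genus $g\ge 2$, and $(\cE_i,t)$ is the
universal family.

\begin{nota}
\label{nota:morita}
The completion of $\cD\otimes k$ at $o$ is ${\rm M}_2(k[[u]])$. Fix an
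idempotent $e$ of rank one in it. On the formal neighborhood of $Z_o$ we get
bundles $\cF=\cE e$ and $\cG=\cE^\sigma e$ of rank $2$, and an injection
$t\,:\,\cG\ra\cF$. Locally, $\cF$ has a basis $v_1,v_2$ such that $t(\cG)$ has
the basis $uv_1,v_2$. We denote by $L_{\rm ker}$, $L_{\rm im}$ and
$L_{\rm cok}$ the kernel, image and cokernel of $t|_{Z_o}$. They are line
bundles on $Z$.
\end{nota}

The first lemma is the Kodaira--Spencer isomorphism, which underlies the proof
of smoothness in \cite{LRS}.

\begin{lemm}
\label{lemm:deg}
We have $\deg L_{\rm cok}=g-1$.
\end{lemm}

\begin{proof}
The degree of a vector bundle on $\{x\}\times Z$ does not depend on
$x\in X(k)$. The level structure trivializes $\cE$ and $\cE^\sigma$ when $x$
lies in $I$. Hence $\cF|_{Z_o}$ and $\cG|_{Z_o}$ have degree $0$, and
$$
\deg L_{\rm ker}=-\deg L_{\rm im}=\deg L_{\rm cok}.
$$

The Frobenius of $k[\epsilon]/(\epsilon^2)$ factors through $k$. So along any
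tangent vector to $Z$, at a point $z$, the chain $(\cE_i^\sigma)$ is
canonically constant. This defines a connection on $\cG|_{Z_o}$, and the
derivative of the subbundle $L_{\rm ker}$ is a map
$$
\kappa\,:\,T_Z\ra\Hom(L_{\rm ker},L_{\rm im}).
$$
Suppose that $\kappa$ kills a tangent vector. Via $t$, the bundle $\cE_{i+1}$
is the sheaf of sections $s$ of $\cE_i^\sigma(Z_o)$ such that $us \bmod u$
lies in the $\cD$-module generated by $L_{\rm ker}$. So along this vector the
chain $(\cE_i)$ is isomorphic to the constant chain at $z$. The isomorphism is
the identity modulo $\epsilon$, so its pullback by $\sigma$ is the canonical
one. It therefore respects $t$, and also $\iota=t\circ\iota^\sigma$. As $Z$ is
a fine moduli space, the tangent vector is zero. Thus $\kappa$ is an
isomorphism, and $2-2g=-2\deg L_{\rm cok}$.
\end{proof}

The second lemma is the usual construction of an object with complex
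multiplication. Choose $d\in F^*$ with odd valuation at each place of
${\rm Ram}\cup\{\infty\}$, and with neither a zero nor a pole at $o$.

\begin{lemm}
\label{lemm:cm}
There is a $\cD$-elliptic sheaf $(\cE^0_i,t_0)$ of characteristic $o$ over $k$
whose generic fiber has a $D$-linear endomorphism $\delta$ of reduced trace
$0$, with $\delta^2=d$ and $\delta\, t_0=t_0\,\delta^\sigma$. It is regular
wherever $d$ is.
\end{lemm}

\begin{proof}
Let $Y\ra X$ be the double cover with function field $F(\sqrt d)$. It ramifies
at $\infty$, so $Y$ is geometrically connected. No place of ${\rm Ram}$ splits
in $Y$, so we can embed $F(\sqrt d)$ into $D$. The lattice
$\cP=\cO_Y\cdot\cD\subset D$ is a right $\cD$-module and a vector bundle of
rank $2$ on $Y$.

Choose points $y,\infty_1\in Y(k)$ over $o$ and $\infty$, and define
$\infty_i$ for all $i\in\Z$ by $\infty_{i+1}=\sigma^*\infty_i$. The Lang
isogeny of the Jacobian of $Y$ is surjective. Hence there is a line bundle
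$L_0$ on $Y_k$ with $L_0^\sigma\simeq L_0(\infty_1-y)$. Define $L_i$ by
$L_{i}=L_{i-1}(\infty_i)$. Then
$$
L_i^\sigma\simeq L_{i+1}(-y)\subset L_{i+1}.
$$
We take for $\cE_i^0$ the direct image of $L_i\otimes_{\cO_Y}\cP$ on $X_k$,
and for $\delta$ the multiplication by $\sqrt d$. The chain has the required
period because $\infty$ is ramified. The endomorphism $\delta$ is not a scalar
and its square is a scalar, so its reduced trace is $0$.
\end{proof}

We regard $\cE^0$ as a constant family over $Z$, and use the superscript $0$
for the objects attached to it in \ref{nota:morita}. Let $\cH$ be the sheaf of
$\cD$-linear maps which send $\cE_i^0$ into $\cE_i$ for all $i$, and put
$$
\varphi(f)=t\circ f\circ t_0^{-1},\qquad f\in\cH^\sigma .
$$
Both $t$ and $t_0$ shift the chains by one step, so their poles at $\infty$
cancel and only the leg at $o$ remains. Homomorphisms from a fixed object with
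complex multiplication are used in a similar way by Kudla and Rapoport
\cite{KR}.

\begin{prop}
\label{prop:hom}
After pullback to a finite \'etale cover of $Z$, the pair $(\cH,\varphi)$ is a
symplectic shtuka with one leg, and $\deg\ell>0$.
\end{prop}

\begin{proof}
By periodicity, $\cH$ is the kernel of a map of vector bundles. It is
therefore reflexive, and hence locally free, on the smooth surface
$X\times Z$. Its formation commutes with the flat map $\sigma$. Away from
$Z_o$, the maps $t$ and $t_0$ are isomorphisms of chains, so $\varphi$ is an
isomorphism there.

Near $Z_o$ we have $\cH=\Hom(\cF^0,\cF)$ and
$\cH'=\Hom(t_0\cG^0,t\cG)$. In the bases of \ref{nota:morita},
\begin{equation}
\label{eq:mat}
\cH=\begin{pmatrix}\cO&\cO\\ \cO&\cO\end{pmatrix},\qquad
\cH'=\begin{pmatrix}\cO&u\cO\\ u^{-1}\cO&\cO\end{pmatrix}.
\end{equation}
This is condition \eqref{eq:leg}, with
$\ell=\Hom(L^0_{\rm im},L_{\rm cok})$. The bundle $L^0_{\rm im}$ is constant,
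so $\deg\ell=g-1>0$ by Lemma~\ref{lemm:deg}.

It remains to construct $\beta$. The generic fiber of $\cH$ is a free right
module of rank one over the quaternion algebra $A$ of $D$-linear endomorphisms
of the generic fiber of $\cE^0$. The quadratic forms $Q$ on it which satisfy
\begin{equation}
\label{eq:norm}
Q(fa)=Q(f)\,{\rm Nrd}(a),\qquad a\in A,
\end{equation}
form a line, and $\varphi$ preserves this line. Let $\cL$ be its saturation in
the bundle of quadratic forms on $\cH$. Then $\cL$ is a line bundle on
$X\times Z$. Outside ${\rm Ram}\cup\{\infty\}$ the sheaf $\cH$ is locally the
sheaf of $2\times 2$ matrices, and $\cL$ is generated by the determinant,
which is a nondegenerate form.

Saturation commutes with $\sigma^*$, so $\varphi$ gives $\cL^\sigma\simeq\cL$
away from $Z_o$. This isomorphism extends across $Z_o$, because the
determinant is regular and nondegenerate on both lattices in \eqref{eq:mat}.
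The map $Z\ra\Pic_X$ defined by $\cL$ is then fixed by Frobenius. So it is
constant, with value in $\Pic_X(\F_q)=\Pic(X)$. We obtain
$\cL\simeq\cL_0\boxtimes\cN$, where $\cL_0$ is a line bundle on $X$ and the
Frobenius structure comes from an isomorphism $\Fr^*\cN\simeq\cN$. We pass to
an \'etale cover of $Z$ which trivializes the latter. A rational section of
$\cL_0$ over $\F_q$, with neither a zero nor a pole at $o$, now gives a
$\varphi$-invariant form $Q$ satisfying \eqref{eq:norm}.

Let $S$ consist of ${\rm Ram}$, $\infty$, and the zeros and poles of this
section and of $d$. Let $(\,\cdot\,,\cdot\,)$ be the bilinear form associated
with $Q$, and put
$$
\beta_0(f,f')=(f\delta,f').
$$
By \eqref{eq:norm} we have $\beta_0(f,f)=Q(f)\,{\rm Trd}(\delta)=0$, so
$\beta_0$ is alternating. It is perfect over $X\setminus S$, where $Q$ is
nondegenerate and $\delta$ is invertible. It is preserved by $\varphi$, since
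$\delta\,t_0=t_0\,\delta^\sigma$. Finally, we multiply $\beta_0$ by a rational
differential on $X$ with neither a zero nor a pole at $o$, and add the zeros
and poles of this differential to $S$. The result is the required form
$\beta$.
\end{proof}

\begin{coro}[Theorem~\ref{thm:main}]
We have $Z\Ra R_q$.
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:sht} to the cover given by
Proposition~\ref{prop:hom}.
\end{proof}

\section{The case of characteristic 0}
\label{sect:zero}

Here we have no substitute for the bundle $\cH$. We map the Shimura curve to a
ball quotient which is known to carry a pencil with multiple fibers. These
pencils go back to Livn\'e \cite{Li}; see also \cite{De}.

Consider the following weights $\mu=(\mu_1,\dots,\mu_5)$, one for each field
$K$ in Theorem~\ref{thm:zero}.
$$
\begin{array}{c|c|c}
K&\mu&(a,b,c)\\ \hline
\Q(\zeta_3)&(2,2,2,3,3)/6&(3,6,6)\\
\Q(\zeta_4)&(1,1,2,2,2)/4&(4,4,4)\\
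\Q(\zeta_5)&(2,2,2,2,2)/5&(5,5,5)\\
\Q(\zeta_8)&(4,3,3,3,3)/8&(4,4,4)\\
\Q(\zeta_{12})&(4,5,5,5,5)/12&(6,6,6)\\
\Q(\zeta_9)&(2,4,4,4,4)/9&(9,9,9)\\
\Q(\zeta_7)&(8,5,5,5,5)/14&(3,2,7)
\end{array}
$$
In each row $\sum\mu_i=2$, $\mu_i+\mu_j\le 1$ for $i\ne j$, and
$1/a+1/b+1/c<1$. Let $D_{ij}\subset\ovl{M}_{0,5}$ be the boundary curve on
which the points $i$ and $j$ collide. Let $M_\mu$ be the complement of those
$D_{ij}$ with $\mu_i+\mu_j=1$.

We use the following results of Deligne and Mostow
\cite[2.21, 11.4, 12.7]{DM} and, for the last row, of Mostow \cite{Mo}. There
are a hermitian form $h$ on $K^3$ of signature $(2,1)$, with associated ball
$\B$, and a lattice $\Gamma_\mu\subset{\rm PU}(h)$, with these properties.
\begin{itemize}
\item In the first six rows, $\Gamma_\mu\backslash\B=M_\mu$. The quotient map
has ramification index $(1-\mu_i-\mu_j)^{-1}$ along $D_{ij}$.
\item In the last row, $\Gamma_\mu\backslash\B=M_\mu/\mathfrak S_4$, where
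$\mathfrak S_4$ permutes the last four points. The ramification index along
the image of $D_{23}$ is $2(1-\mu_2-\mu_3)^{-1}=7$.
\item The conjugate of $h$ under $\zeta\mapsto\zeta^s$ is definite when the
fractional parts of the $s\mu_i$ add up to $1$ or $4$. If this holds at all
other real places of $F$, then $\Gamma_\mu$ is commensurable with the group of
integral points.
\end{itemize}
In the last item, $\zeta$ has order equal to the denominator of $\mu$. The
condition is empty in the first two rows. In the other rows it is checked
directly, with $s=2$; $s=3$; $s=5$; $s=2,4$; and $s=3,5$, respectively. So all
seven lattices are arithmetic.

\begin{lemm}
\label{lemm:pencil}
There is a nonconstant $\Gamma_\mu$-invariant holomorphic map
$f\,:\,\B\ra\P^1$ whose fibers over $0,1,\infty$ are divisible, as divisors,
by $a,b,c$.
\end{lemm}

\begin{proof}
Let $\lambda\,:\,\ovl M_{0,5}\ra\ovl M_{0,4}=\P^1$ forget the first point. Its
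singular fibers are
$$
D_{23}+D_{45},\qquad D_{24}+D_{35},\qquad D_{25}+D_{34}.
$$
In the first six rows we compose $\lambda$ with $\B\ra M_\mu$. The
ramification indices above give the last column of the table.

In the last row we use the function $j(\lambda)/1728$ on
$M_\mu/\mathfrak S_4$. No nontrivial element of $\mathfrak S_4$ fixes a smooth
fiber of $\lambda$ pointwise. So the fibers of this function over $0$ and $1$
have multiplicities $3$ and $2$. Its fiber over $\infty$ is supported on the
image of $D_{23}$, where the ramification index is $7$.
\end{proof}

Let $\HH$ be the upper half-plane, let $C=\Gamma\backslash\HH$ be as in
Theorem~\ref{thm:zero}, and let $B$ be the quaternion algebra of $\Gamma$. We
embed $F$ into $\mathbb R$ by the place at which $B$ splits. The next lemma
uses the standard description of geodesic curves on ball quotients (see
\cite{CS}).

\begin{lemm}
\label{lemm:disc}
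There are a finite \'etale cover $C_1\ra C$ and a nonconstant map
$C_1\ra\P^1$ all of whose local ramification indices over $0,1,\infty$ are
divisible by $a,b,c$, respectively.
\end{lemm}

\begin{proof}
Since $K$ splits $B$, we can write $B$ as a cyclic algebra $(K/F,\gamma)$.
Here $\gamma\in F^*$ is positive at the given real place and negative at the
others. The norm one group $B^1$ is the special unitary group of the hermitian
plane $\langle 1,-\gamma\rangle$.

Scale $h$ so that it has signature $(2,1)$ at the given place and is positive
definite at the others. Then $h$ and
$$
\langle 1,-\gamma,-\det(h)/\gamma\rangle
$$
have the same discriminant and the same signatures. By Landherr's theorem
\cite[Chapter 10]{Sch} they are isometric. We obtain an embedding of
$F$-groups $B^1\subset\SU(h)$, and a complex geodesic $\HH\subset\B$ stable
under $B^1$. The orientation of $\HH$ is immaterial, because $B^*$ contains
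elements of negative norm. Since $\Gamma_\mu$ is arithmetic, a subgroup of
finite index in $\Gamma$ acts on this geodesic through $\Gamma_\mu$.

The same holds for the translate of the geodesic by any element of
$\SU(h)(F)$. This group is dense in $\SU(2,1)$. If $f$ were constant on all
these translates, it would be constant on every complex geodesic, and hence on
$\B$. So the restriction of $f$ to some translate is nonconstant. It descends
to a finite \'etale cover of $C$, and it inherits the divisibility of the
three fibers.
\end{proof}

\begin{coro}[Theorem~\ref{thm:zero}]
The curve $C$ is universal.
\end{coro}

\begin{proof}
A torsion-free normal subgroup of finite index in the triangle group $(a,b,c)$
gives a Galois cover $C_0\ra\P^1$ of genus $\ge 2$, defined over $\ovl{\Q}$.
It is branched only over $0,1,\infty$, with indices $a,b,c$. By
Lemma~\ref{lemm:disc} and Abhyankar's lemma, every component of the
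normalization of $C_1\times_{\P^1}C_0$ is \'etale over $C_1$. Thus $C\Ra C_0$
over $\mathbb C$.

The arithmetic curve $C$ and its \'etale covers are defined over $\ovl{\Q}$.
So are their nonconstant maps to $C_0$, since there are only finitely many of
them. Hence $C\Ra C_0$ over $\ovl{\Q}$, and $C_0$ is universal by
Theorem~\ref{thm:bu}.
\end{proof}

\begin{thebibliography}{LMR}

\bibitem[BT]{BT} F. Bogomolov, Yu. Tschinkel,
{\em Unramified correspondences}, Contemp. Math. {\bf 300} (2002), 17--25;
arXiv:math/0202223.

\bibitem[Bu]{Bu} F. Buonerba,
{\em Belyi maps with bounded ramification and universal curves},
arXiv:2612.27302.

\bibitem[CS]{CS} T. Chinburg, M. Stover,
{\em Geodesic curves on Shimura surfaces}, Topology Proc. {\bf 52} (2018),
113--121.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow,
{\em Monodromy of hypergeometric functions and non-lattice integral
monodromy}, Publ. Math. IH\'ES {\bf 63} (1986), 5--89.

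\bibitem[De]{De} M. Deraux,
{\em Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata
{\bf 150} (2011), 377--389.

\bibitem[Dr]{Dr} V. G. Drinfeld,
{\em Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl.
{\bf 11} (1977), 9--12.

\bibitem[Ka]{Ka} N. Katz,
{\em $p$-adic properties of modular schemes and modular forms}, Lecture Notes
in Math. {\bf 350}, Springer, 1973, 69--190.

\bibitem[KR]{KR} S. Kudla, M. Rapoport,
{\em Special cycles on unitary Shimura varieties II: global theory}, J. reine
angew. Math. {\bf 697} (2014), 91--157.

\bibitem[LRS]{LRS} G. Laumon, M. Rapoport, U. Stuhler,
{\em $\cD$-elliptic sheaves and the Langlands correspondence}, Invent. Math.
{\bf 113} (1993), 217--338.

\bibitem[Li]{Li} R. Livn\'e,
{\em On certain covers of the universal elliptic curve}, Ph.D. thesis, Harvard
University, 1981.

\bibitem[LMR]{LMR} D. D. Long, C. Maclachlan, A. W. Reid,
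{\em Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. {\bf 2}
(2006), 569--599.

\bibitem[Lu]{Lu} G. Lusztig,
{\em Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. {\bf 38}
(1976), 101--159.

\bibitem[Mo]{Mo} G. D. Mostow,
{\em Generalized Picard lattices arising from half-integral conditions}, Publ.
Math. IH\'ES {\bf 63} (1986), 91--106.

\bibitem[Mu]{Mu} D. Mumford,
{\em An algebro-geometric construction of commuting operators and of solutions
to the Toda lattice equation, Korteweg--de Vries equation and related
non-linear equations}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977),
115--153.

\bibitem[Po]{Po} B. Poonen,
{\em Unramified covers of Galois covers of low genus curves}, Math. Res. Lett.
{\bf 12} (2005), 475--481.

\bibitem[Sch]{Sch} W. Scharlau,
{\em Quadratic and Hermitian forms}, Grundlehren Math. Wiss. {\bf 270},
Springer, 1985.

\end{thebibliography}

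\end{document}
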